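\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\Lp}{\Lambda^{\mathrm p}}
\newcommand{\Ln}{\Lambda^{\mathrm n}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Inequalities for complex orientations]
{A short proof of Orevkov's inequalities for complex orientations
of plane real algebraic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Orevkov's two inequalities for the complex
orientations of separating plane curves of odd degree. They follow from
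Cauchy's theorem on a half of the curve, applied with an auxiliary function
provided by the Borsuk--Ulam theorem. Gabard's bound for the degree of a
separating morphism, on which the original proof depends, is not assumed;
it comes out as a by-product.
\end{abstract}

\maketitle

\section{Introduction}

Let $A\subset\CP^2$ be a non-singular curve given by a real equation, and let
$\R A=A\cap\RP^2$. Assume that $A$ is \emph{separating}, that is, $\R A$ cuts
it into two halves. Let $A_+$ be the closure of one of them. The orientation
of $\R A$ as the boundary of $A_+$ is a \emph{complex orientation} in the
sense of Rokhlin \cite{R}. The other half gives the opposite orientation.
If $A$ has genus $g$ and $\R A$ has $r$ components, then
$\chi(A)=2\chi(A_+)$ shows that the genus $s$ of $A_+$ satisfies
$g=2s+r-1$.

Let the degree of $A$ be $2k+1$, so that $g=2k^2-k$. Then $\R A$ consists of
a one-sided component $J$ and of $l=g-2s$ \emph{ovals}. The \emph{parity} of
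an oval is that of the number of ovals surrounding it. The closed exterior of
an oval $O$ is a M\"obius band $M$ containing $J$. Given a complex
orientation, one calls $O$ \emph{positive} or \emph{negative} according as
$[O]=-2[J]$ or $[O]=2[J]$ in $H_1(M)$. This does not depend on the choice of
the half. We write $\Lp_\pm$ for the numbers of even ovals of each sign, and
$\Ln_\pm$ for those of odd ovals.

The purpose of this note is to give a simple proof of the following result.

\begin{theorem}[{Orevkov \cite[Thm.~1.1]{O}}]\label{main}
For every $k\ge1$,
\begin{equation}\label{ineq}
  \min\big(\Lp_+ +\Ln_- +1,\;\; \Ln_+ +\Lp_-\big)\;\ge\;
  \frac{l-k^2+2k}2\;=\;\frac{k^2+k}2-s .
\end{equation}
\end{theorem}

The proof is in \S\ref{sec:proof}. For $k=4$ and $l=12$ the right-hand side
equals $2$, which rules out $\Lp_+=\Ln_-=0$. In Viro's notation this gives:

\begin{corollary}[{\cite[Cor.~1.2]{O}}]\label{nine}
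No real algebraic curve of degree $9$ has the complex scheme
$J\sqcup 9_-\sqcup 1_-\langle 1_+\langle 1_-\rangle\rangle$.
\end{corollary}

A real pseudoholomorphic curve of degree $9$ with this complex scheme is
constructed in \cite{O}, so \eqref{ineq} distinguishes the two classes of
curves.

We deduce Theorem~\ref{main} from the next statement, which is proven in
\S\ref{sec:functions}. Here $A$ may be any smooth separating real curve,
plane or not.

\begin{proposition}\label{key}
Let $C$ be a union of $c\ge1$ components of $\R A$. There is a meromorphic
function $f$ on $A_+$ (the boundary included) such that:
\begin{enumerate}
\item[(i)] $f$ has at most $s+c$ poles; they are simple and lie on $C$;
\item[(ii)] $\Re f=0$ on $C$ away from the poles, and $\Re f>0$ on
$A_+\setminus C$, in particular on $\R A\setminus C$.
\end{enumerate}
\end{proposition}

The number $(k^2+k)/2$ in \eqref{ineq} is the dimension of the space of
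ternary forms of degree $k-1$. We take for $C$ either of the two groups of
components counted on the left-hand side, and we show that no non-zero real
form of this degree vanishes at all poles of $f$.

\section{Separating morphisms and the earlier proof}

Here we compare the two proofs and name the sources of the ideas. The later
sections do not depend on this one.

A real morphism $A\to\CP^1$ is \emph{separating} if the preimage of $\RP^1$
is $\R A$. Ahlfors \cite{A} found such a morphism of degree at most $2s+r$.
Gabard \cite[Thm.~7.1]{G} lowered the bound to $s+r$ by means of Abel's
theorem and a topological argument involving the Jacobian.

The proof in \cite{O} quotes Gabard's theorem and continues in three steps.
First, a real fiber of the morphism is shown to have at most $s+c$ points on
$C$, so that if \eqref{ineq} fails, a curve $G=0$ of degree $k-1$ passes
through them. Second, the Abel--Jacobi theorem, applied to the holomorphic
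$1$-form defined by $G^2$, forces this curve to contain the whole fiber.
Third, this possibility is excluded by Bezout's theorem and a chain of
numerical estimates. A similar last step is needed in Manzaroli's
applications of the method \cite{M}.

We keep from \cite{O} the forms defined by $G^2$, the partition of $\R A$
according to their sign, and the idea of choosing $G$ by interpolation.
There are two changes.

\subsection*{Positivity on the remaining components}
We require $f$ to be imaginary on $C$ only. Then $G$ is forced to vanish on
all of $\R A\setminus C$ rather than at finitely many points. Hence $G=0$ at
once, and the third step disappears.

\subsection*{Prescribing the argument}
We construct $\arg f$ rather than the divisor of $f$. It is a harmonic
function equal to $\pm\pi/2$ on $C$, and the conditions that we impose on it
are linear in the boundary values. They can therefore be satisfied by the
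Hobby--Rice lemma \cite{HR}, an immediate consequence of the Borsuk--Ulam
theorem. This replaces the appeal to Gabard's theorem by a direct argument
(see Remark~\ref{gabard}).

Killing the periods of a conjugate harmonic function is a classical device,
used already in \cite{A}. So is recovering a function with values in a
half-plane from its boundary argument (see \cite{AD}). We are not aware of
an earlier use of the Hobby--Rice lemma in this setting.

\section{Functions with positive real part
(proof of Proposition~\ref{key})}\label{sec:functions}

The Borsuk--Ulam theorem says that every continuous odd map $S^N\to\R^N$ has
a zero. The following deduction from it goes back to Pinkus \cite{P}.

\begin{lemma}[Hobby and Rice \cite{HR}]\label{hr}
For any real integrable functions $\varphi_1,\dots,\varphi_N$ on $[0,1]$
there is a step function $\sigma:[0,1]\to\{\pm1\}$ with at most $N$ jumps
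such that $\int_0^1\sigma\varphi_j\,dt=0$ for all $j$.
\end{lemma}

\begin{proof}
For $x=(x_0,\dots,x_N)\in S^N$, divide $[0,1]$ into consecutive intervals of
lengths $x_0^2,\dots,x_N^2$, and let $\sigma_x$ be the sign of $x_i$ on the
$i$-th interval. The map
$x\mapsto\big(\int_0^1\sigma_x\varphi_j\,dt\big)_{j=1}^N$ is continuous and
odd, hence it has a zero.
\end{proof}

We also use the Poisson formula for a compact bordered Riemann surface,
applied to $A$ cut along $C$. Fix a smooth length element $dt$ on $C$ of
total length $1$. For every step function $b$ on $C$ there is a unique
bounded harmonic function $u$ on $A\setminus C$ which tends to $b$, from both
sides, at each point of continuity of $b$. It is given by
\begin{equation}\label{poisson}
   u(q)=\int_C K(q,t)\,b(t)\,dt ,
\end{equation}
where $K$ is a smooth positive function on $(A\setminus C)\times C$ and
$\int_C K(q,t)\,dt=1$.

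\begin{proof}[Proof of Proposition~\ref{key}]
Put $C'=\R A\setminus C$. For a step function $\sigma:C\to\{\pm1\}$, let $u$
be given by \eqref{poisson} with $b=\frac\pi2\sigma$. We shall choose
$\sigma$ so that $u$ has a single-valued harmonic conjugate on
$A_+\setminus C$.

By uniqueness, $u$ is invariant under the complex conjugation. Hence its
normal derivative vanishes on $C'$, and the closed form $*du$ has zero period
along each component of $C'$. The group $H_1(A_+\setminus C)=H_1(A_+)$ is
generated by these components together with $2s+c-1$ loops $\gamma_j$ in the
interior of $A_+$: two for each handle, and one parallel to each component of
$C$ but one. By \eqref{poisson},
\[
   \int_{\gamma_j}*du=\int_C\sigma\varphi_j\,dt,\qquad j=1,\dots,2s+c-1,
\]
where the $\varphi_j$ are continuous and do not depend on $\sigma$. Put also
$\varphi_{2s+c}=1$. Cut each component of $C$ at one point, lay the resulting
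intervals end to end, and apply Lemma~\ref{hr} with $N=2s+c$. We obtain a
function $\sigma$ of mean zero for which all periods of $*du$ on
$A_+\setminus C$ vanish. Allowing for the $c$ cut points, $\sigma$ has at
most $2s+2c$ jumps on $C$.

Let $u+iv$ be holomorphic on $A_+\setminus C$, with $v$ real, and set
\[
   f=e^{i(u+iv)},\qquad\text{so that}\qquad \Re f=e^{-v}\cos u .
\]
Since $\sigma$ has mean zero and $K>0$, we have $|u|<\pi/2$ on
$A\setminus C$. Thus $\Re f>0$ on $A_+\setminus C$.

Now consider a point $p\in C$. Take a local coordinate $w$ centered at $p$ in
which $A_+$ is given by $\Im w\ge0$. Let $\sigma_-$ and $\sigma_+$ be the
values of $\sigma$ for small $w<0$ and small $w>0$ respectively, and let
\[
   \nu=(\sigma_--\sigma_+)/2\in\{-1,0,1\}.
\]
On a small upper half-disk, $u-\nu\arg w$ is bounded and harmonic, and it
equals the constant $\frac\pi2\sigma_+$ on the diameter with $0$ deleted. By
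the Schwarz reflection principle and the removable singularity theorem, it is
the imaginary part of a function $h$ holomorphic on the whole disk. The
holomorphic functions $f$ and $w^\nu e^h$ have the same argument $u$ on the
half-disk, so their ratio is a constant.

Therefore $f$ extends meromorphically across $C$, with order $\nu$ at $p$.
Between the jumps of $\sigma$ its argument is $\pm\pi/2$, which completes the
proof of (ii). Its poles are simple, and they are the points where $\sigma$
jumps from $-1$ to $1$. Upward and downward jumps alternate along each
component of $C$, so there are at most $s+c$ poles.
\end{proof}

\begin{remark}\label{gabard}
When $C=\R A$, the function $if$ extends by reflection to a separating
morphism of degree at most $s+r=(g+r+1)/2$. Thus we have also reproved
Gabard's theorem. Conversely, Proposition~\ref{key} can be derived from that
theorem by gluing a disk to $A_+$ along each component of $C'$ and passing to
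the double.
\end{remark}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

Let $F(X)=0$, $X=(x,y,z)$, be a real equation of $A$ of degree $2k+1$. On the
cone $\{F=0\}\subset\C^3\setminus\{0\}$ we have $\nabla F\ne0$ and
$\nabla F\cdot X=\nabla F\cdot dX=0$. Hence
\[
   X\times dX=\Omega\,\nabla F
\]
for a holomorphic $1$-form $\Omega$, namely $\Omega=(x\,dy-y\,dx)/F'_z$. Let
$G$ be a real form of degree $k-1$. Then $G^2\Omega$ is homogeneous of degree
$0$ and vanishes on radial vectors, so it descends to a holomorphic $1$-form
$\omega_G$ on $A$, which is real on $\R A$. If $G\ne0$, then $\omega_G$ has
finitely many zeros, because $F$ is irreducible and $\deg G<\deg F$.

Let $C_1$ be the union of $J$, the positive even ovals, and the negative odd
ovals. Let $C_2=\R A\setminus C_1$. The two numbers on the left-hand side of
\eqref{ineq} count the components of $C_1$ and of $C_2$. The following sign
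rule is the one used in \cite[\S4]{O}; we include a verification.

\begin{lemma}\label{sign}
For one of the two complex orientations, every $\omega_G$ is non-negative on
$C_1$ and non-positive on $C_2$.
\end{lemma}

\begin{proof}
On the unit sphere $S^2\subset\R^3$, the vector field
$\xi=\nabla F\times X$ orients the curve $\{F=0\}$ as the boundary of
$\{F\ge0\}$. Since $\xi(-X)=-\xi(X)$, this orientation descends to $\R A$.
We have $X\times\xi=\nabla F$, that is, $\Omega(\xi)=1$. So $\omega_G\ge0$
with respect to $\xi$.

The preimage of $J$ in $S^2$ is a circle $\tilde J$ which covers it twice.
Lift an oval $O$ to the circle $\tilde O$ on the side of $\tilde J$ to which
$\nabla F$ points. The annulus between $\tilde J$ and $\tilde O$ projects
onto $M$. In this annulus $F$ is positive near $\tilde J$, and it is positive
near $\tilde O$ exactly when $O$ is even. Hence, with the orientation $\xi$,
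we have $[O]=-2[J]$ for even ovals and $[O]=2[J]$ for odd ones. It follows
that the complex orientation which agrees with $\xi$ on $J$ agrees with it on
$C_1$ and is opposite to it on $C_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Cauchy's theorem, $\int_{\partial A_+}\omega_G=0$. Taking any $G\ne0$ and
using Lemma~\ref{sign}, we see that neither $C_1$ nor $C_2$ is empty. Let $C$
be either of them, $C'$ the other one, and $c$ the number of components of
$C$. We must show that $s+c\ge(k^2+k)/2$.

Suppose not, and let $f$ be as in Proposition~\ref{key}. The real forms of
degree $k-1$ make up a space of dimension $(k^2+k)/2$, and the poles of $f$
are at most $s+c$ real points. So some such form $G\ne0$ vanishes at all of
them. Then $f\omega_G$ is holomorphic on $A_+$, the boundary included. Since
$\omega_G$ is real on $\R A$ and $\Re f=0$ on $C$, Cauchy's theorem gives
\begin{equation}\label{cauchy}
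   0=\Re\int_{\partial A_+}f\,\omega_G=\int_{C'}(\Re f)\,\omega_G .
\end{equation}
But on $C'$ we have $\Re f>0$, while $\omega_G$ has a constant sign and only
finitely many zeros. So the last integral is non-zero, a contradiction.
\end{proof}

\begin{example}
For the complex scheme of Corollary~\ref{nine} we have $s=8$ and $C_1=J$.
With $C=J$, the function $f$ has at most nine poles, and any real cubic $G$
through them contradicts \eqref{cauchy}.
\end{example}

\end{document}
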